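\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\def\frg{{\mathfrak g}}
\def\frh{{\mathfrak h}}
\def\frk{{\mathfrak k}}
\def\frm{{\mathfrak m}}
\def\frn{{\mathfrak n}}
\def\frp{{\mathfrak p}}
\def\frs{{\mathfrak s}}
\def\frw{{\mathfrak w}}
\def\frz{{\mathfrak z}}
\def\su{{\mathfrak{su}}}
\def\hol{{\mathfrak{hol}}}
\def\gc{\frg_{\mathbb C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Bismut holonomy of balanced 6-dimensional nilmanifolds]
{Bismut holonomy of balanced 6-dimensional nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

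\begin{abstract}
Ugarte and Villacampa showed that an invariant balanced Hermitian structure on a
6-dimensional nilmanifold has Bismut holonomy SU(3) exactly when its complex structure is
not abelian, and they found the holonomy in the abelian case. We give a short proof of their
theorem which uses no classification and does not compute the curvature.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(J,F)$ be a Hermitian structure with metric $g$ on a manifold $M$ of dimension $2n$. Among
the connections preserving $J$ and $g$, exactly one has totally skew-symmetric torsion~\cite{Bis}.
This is the Bismut connection $\nabla$, and its holonomy group $\Hol(\nabla)$ is a subgroup of
U($n$).

Assume that $M=\Gamma\backslash G$ is a compact nilmanifold and that $(J,F)$ is invariant, that is,
defined on the Lie algebra $\frg$ of the simply-connected nilpotent group $G$. By a result of
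Fino, Parton and Salamon~\cite{FPS}, the holonomy lies in SU($n$) precisely when the structure is
\emph{balanced}, which means that $dF^{n-1}=0$. For $n=3$, the nilpotent Lie algebras carrying
balanced structures were listed in~\cite{U}, and examples with holonomy equal to SU(3) were given
in~\cite{FTUV}. Ugarte and Villacampa \cite[Theorem~4.7]{UV} then settled the question for all
invariant balanced structures in dimension six: the holonomy is SU(3) unless $J$ is
\emph{abelian}, i.e. $[JX,JY]=[X,Y]$ for all $X,Y\in\frg$. For abelian $J$ it is contained in
SU(2), with equality exactly when $\frg$ is the Lie algebra $\frh_5$ of the Iwasawa manifold.

The proof in \cite{UV} starts from earlier classification results, reduces the balanced structures
to five families of structure equations, and computes curvature endomorphisms in each family.
Andrada and Villacampa~\cite{AV} later obtained the reduction of the holonomy for abelian $J$
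in any dimension and without classification. For the harder statement, that
the holonomy is all of SU(3) whenever $J$ is not abelian, we know of no proof other than the
original one. The purpose of this note is to prove the whole theorem directly.

The contents are as follows. Section~\ref{herm-sect} collects three known facts about invariant
Hermitian structures, each with a proof of a few lines. In Section~\ref{hol-sect} we consider the
Lie algebra $\frk$ generated by the operators $\nabla_X\colon\frg\to\frg$. Because $\frg$ is
nilpotent, the holonomy algebra contains $[\frk,\frk]$ (Lemma~\ref{hol-lemma}), and this
removes the curvature from the problem. When $J$ is not abelian, a single closed $(1,0)$-form
produces a copy of $\su(2)$ in $\frk$, and the skew-symmetry of the torsion then forces
$\frk=\su(3)$ (Proposition~\ref{non-abelian}). This argument treats at once the
complex-parallelizable, nilpotent and non-nilpotent complex structures, which are separate cases in
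\cite{UV}. When $J$ is abelian, both $\frk$ and $\frg$ are determined by the dimension of
$[\frg,\frg]$ (Proposition~\ref{abelian}). The theorem of Ugarte and Villacampa follows as
Theorem~\ref{main}, for the full holonomy group as well as the restricted one. Beyond elementary
Lie theory, the only result we quote is the textbook description of the holonomy algebra of an
invariant connection.

\section{Invariant Hermitian structures on 6-dimensional nilmanifolds}\label{herm-sect}

\noindent
Throughout the paper $M=\Gamma\backslash G$ is a 6-dimensional nilmanifold with an invariant
Hermitian structure $(J,F)$. Elements of $\frg$ are regarded as vector fields on $M$, and all
tensors are extended complex-linearly to $\gc$. The integrability of $J$ reads
\begin{equation}\label{nijenhuis}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],\qquad X,Y\in\frg .
\end{equation}
Equivalently, the $i$-eigenspace $V\subset\gc$ of $J$ is a subalgebra. It is an abelian subalgebra
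if and only if $J$ is abelian. We have $g(V,V)=0$, and $g(Y,\bar Z)$ is a Hermitian product on $V$.

The Bismut connection is invariant, so each $X\in\frg$ gives an endomorphism $\nabla_X$ of $\frg$
which is skew-symmetric and commutes with $J$. We identify such endomorphisms with their
restrictions to $V$, that is, with elements of $\mathfrak u(V)\cong\mathfrak u(3)$. For $X\in V$
the identity $g(\nabla_{\bar X}Y,\bar Z)=-g(Y,\overline{\nabla_XZ})$ gives
\begin{equation}\label{real-part}
\nabla_{X+\bar X}|_V=\nabla_X|_V-(\nabla_X|_V)^* .
\end{equation}
The torsion is $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$, and $g(T(X,Y),Z)$ is a 3-form.

We begin with a complex version of the usual expression for $\nabla$ on a Lie group
(cf.~\cite{DF}).

\begin{lemma}\label{formula-lemma}
For all $X,Y,Z\in V$,
\begin{equation}\label{formula}
g(\nabla_XY,\bar Z)=g([X,Y],\bar Z)-g(X,[Y,\bar Z]).
\end{equation}
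\end{lemma}

\begin{proof}
Since $\nabla_Y$ is skew-symmetric and $g(\nabla_{\bar Z}Y,X)\in g(V,V)=0$, we have
\begin{align*}
g(T(Y,X),\bar Z)&=g(\nabla_YX,\bar Z)-g(\nabla_XY,\bar Z)+g([X,Y],\bar Z),\\
-g(T(Y,\bar Z),X)&=g(\nabla_YX,\bar Z)+g(X,[Y,\bar Z]).
\end{align*}
The left-hand sides agree because the torsion is a 3-form.
\end{proof}

The balanced condition is used only through the next lemma (cf. \cite[Proposition~6.1]{FPS} and
\cite[Lemma~2.1]{AV}).

\begin{lemma}\label{trace-lemma}
If $(J,F)$ is balanced, then $\nabla_X\in\su(3)$ for all $X\in\frg$.
\end{lemma}

\begin{proof}
Let $\{Z_1,Z_2,Z_3\}$ be a unitary basis of $V$ and put $H=\sum_j[Z_j,\bar Z_j]$. For
$\alpha\in\frg^*$, the invariant 6-form $d\alpha\wedge F^2=d(\alpha\wedge F^2)$ vanishes by
Stokes' theorem. This means that $d\alpha$ is trace-free with respect to $F$, i.e.
$0=\sum_jd\alpha(Z_j,\bar Z_j)=-\alpha(H)$. Hence $H=0$. For $X\in V$ the operator $\ad_X$ is
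nilpotent, so \eqref{formula} yields
$$
\tr(\nabla_X|_V)=\tr(\ad_X|_V)-g(X,H)=0 .
$$
Now apply \eqref{real-part}.
\end{proof}

The last fact is Salamon's observation that there is a non-zero closed invariant $(1,0)$-form
\cite[Corollary~1.4]{S}, which we state in dual form.

\begin{lemma}\label{plane-lemma}
There is a $J$-invariant real $2$-plane $\frp\subset\frg$ orthogonal to $[\frg,\frg]$.
\end{lemma}

\begin{proof}
Let $\frg^0=\frg$ and $\frg^{l+1}=[\frg,\frg^l]$. As $\frg$ is nilpotent, there is a largest $l$
with $\frg=\frg^l+J\frg^l$. For $X,Y\in\frg^l$ the brackets $[X,Y]$ and $[JX,Y]$ lie in
$\frg^{l+1}$, and $[JX,JY]\in\frg^{l+1}+J\frg^{l+1}$ by \eqref{nijenhuis}. Thus $[\frg,\frg]$ is
contained in the proper $J$-invariant subspace $\frg^{l+1}+J\frg^{l+1}$, and we choose $\frp$ in
its orthogonal complement.
\end{proof}

\section{Holonomy of the Bismut connection}\label{hol-sect}

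\noindent
Let $\Hol^0(\nabla)$ be the restricted holonomy group, which is the holonomy group of the
universal cover $G$, and let $\hol$ be its Lie algebra. We recall the classical theorem of Nomizu
and Wang on invariant connections (see \cite[Chapter~X, \S4]{KN}): \emph{$\hol$ is the smallest
subalgebra of $\mathfrak{gl}(\frg)$ which contains the operators
$$
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad X,Y\in\frg,
$$
and satisfies $[\nabla_X,\hol]\subset\hol$ for all $X\in\frg$.}

Denote by $\frk\subset\mathfrak u(3)$ the real Lie algebra generated by the operators $\nabla_X$,
$X\in\frg$, and by $K\subset{\rm U}(3)$ the corresponding connected subgroup. The idea of comparing
the holonomy with an algebra of this kind goes back to Kostant~\cite{K}, for the Levi-Civita
connection. The next lemma applies, modulo $\hol$, an argument which is familiar for flat metric
connections (see \cite{Mil} and \cite[Lemma~2.2]{ABD}).

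\begin{lemma}\label{hol-lemma}
The algebra $\hol$ contains $[\frk,\frk]$ and every $\nabla_X$ with $X\in[\frg,\frg]$. If these
elements generate $\frk$, then $\Hol(\nabla)=\Hol^0(\nabla)=K$.
\end{lemma}

\begin{proof}
By the theorem just quoted, $\hol$ is an ideal of $\frk$ and $X\mapsto\nabla_X+\hol$ is a
homomorphism of Lie algebras $\frg\to\frk/\hol$. Its image is a subalgebra which generates
$\frk/\hol$, so it is onto, and $\frk/\hol$ is nilpotent. On the other hand, $\frk/\hol$ is
isomorphic to the ideal of $\frk$ orthogonal to $\hol$ for the invariant inner product
$-\tr(AB)$. The adjoint operators of this ideal are therefore both nilpotent and skew-symmetric,
so they vanish. This proves $[\frk,\frk]\subset\hol$, and then
$\nabla_{[X,Y]}=[\nabla_X,\nabla_Y]-R(X,Y)\in\hol$.

In the trivialization $TM=M\times\frg$, parallel transport along a curve with velocity
$X(t)\in\frg$ is the solution of $P'(t)=-\nabla_{X(t)}\circ P(t)$, $P(0)={\rm Id}$, which stays in
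$K$. Thus $\Hol^0(\nabla)\subset\Hol(\nabla)\subset K$, and the three groups coincide when
$\hol=\frk$.
\end{proof}

Given a unitary basis $\{Z_1,Z_2,Z_3\}$ of $V$, we write $E_{jk}$ for the endomorphism which sends
$Z_k$ to $Z_j$ and the other basis vectors to zero.

\begin{exm}
On the Iwasawa manifold $[V,\bar V]=0$, and any invariant Hermitian metric has a unitary basis whose only
non-zero bracket is $[Z_1,Z_2]=cZ_3$. By \eqref{formula}, $\nabla_{Z_1}|_V=cE_{32}$,
$\nabla_{Z_2}|_V=-cE_{31}$ and $\nabla_{Z_3}|_V=0$. These matrices and their adjoints generate
$\mathfrak{sl}(3,\mathbb C)$, so $\frk=\su(3)$ and $\Hol(\nabla)={\rm SU}(3)$ by
Lemma~\ref{hol-lemma}.
\end{exm}

\subsection{Non-abelian complex structures}

The operator $\nabla_{Z_1}$ of the example is present for every non-abelian $J$, and it is the only
one that has to be computed.

\begin{prop}\label{non-abelian}
If $(J,F)$ is balanced and $J$ is not abelian, then $\Hol(\nabla)=\Hol^0(\nabla)={\rm SU}(3)$.
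\end{prop}

\begin{proof}
We know that $\frk\subset\su(3)$ by Lemma~\ref{trace-lemma}. Since $[\su(3),\su(3)]=\su(3)$,
Lemma~\ref{hol-lemma} reduces the statement to $\frk=\su(3)$.

The complex Lie algebra $V$ is nilpotent, non-abelian and 3-dimensional. It is therefore the
Heisenberg algebra, and $[V,V]$ is a line which is central in $V$. Let $\frp$ be as in
Lemma~\ref{plane-lemma}. As $\frp$ is orthogonal to all brackets, there is a unitary basis of $V$
with $Z_1\in\frp_{\mathbb C}$ and $Z_3\in[V,V]$. Then
$$
[Z_1,Z_2]=cZ_3\ \text{ with } c\neq0,\qquad [Z_1,Z_3]=[Z_2,Z_3]=0 .
$$
For $X=Z_1$ the last term of \eqref{formula} vanishes, so $\nabla_{Z_1}|_V=\ad_{Z_1}|_V=cE_{32}$.
By \eqref{real-part}, $\frk$ contains $aE_{32}-\bar aE_{23}$ for all $a\in\mathbb C$. Hence it
contains the algebra generated by these matrices, which is the lower diagonal block
$\frs=\su(2)$ of $\su(3)$.

Next we claim that $\frk$ does not preserve the line $\mathbb CZ_1$. Otherwise $\nabla_U$ would
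preserve $\frp$ for all $U\in\frg$. The subspace $\frn=\frp^\perp$ is an ideal, since it contains
$[\frg,\frg]$, and for $X\in\frp$ and $U\in\frn$ we would get
$$
0=g(T(X,U),U)=g(\nabla_XU,U)-g(\nabla_UX,U)-g([X,U],U)=-g([X,U],U).
$$
So the nilpotent endomorphism $\ad_X|_\frn$ would be skew-symmetric, and hence zero. This
contradicts $[Z_1,Z_2]\neq0$, because $Z_1\in\frp_{\mathbb C}$ and $Z_2\in\frn_{\mathbb C}$.

These two properties imply $\frk=\su(3)$. Indeed, write
$\su(3)=\frs\oplus\mathbb RD\oplus\frm$, where
$$
D=\diag(-2i,i,i),\qquad
\frm=\left\{m(v)=\begin{pmatrix}0&-v^*\\ v&0\end{pmatrix}\ :\ v\in\mathbb C^2\right\}.
$$
For $A\in\frs$ we have $[A,D]=0$ and $[A,m(v)]=m(Av)$. By the claim and the inclusion
$\frs\subset\frk$, some $tD+m(v)$ with $v\neq0$ lies in $\frk$. Taking brackets with $\frs$ we find
$\frk\cap\frm\neq0$. The real representation of $\su(2)$ on $\mathbb C^2$ is irreducible, so
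$\frm\subset\frk$. Finally, for $v=(1,0)$ the element $[m(v),m(iv)]=\diag(-2i,2i,0)$ of $\frk$ lies
outside the hyperplane $\frs\oplus\frm$.
\end{proof}

\subsection{Abelian complex structures}

We use the notation of \cite{S}, which lists the differentials of a basis $\{e^1,\ldots,e^6\}$ of
$\frg^*$, writing $jk$ for $e^{jk}=e^j\wedge e^k$. Let
$$
\frh_3=(0,0,0,0,0,12+34),\qquad \frh_5=(0,0,0,0,13+42,14+23).
$$
The second is the real Lie algebra of the Iwasawa manifold. Formula \eqref{formula-abelian} below,
and the use of the center to reduce the holonomy, can be found in \cite[Section~3]{AV}.

\begin{prop}\label{abelian}
If $(J,F)$ is balanced and $J$ is abelian, then $\Hol(\nabla)=\Hol^0(\nabla)\subset{\rm SU}(2)$,
and exactly one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $\frg$ is abelian and $\Hol(\nabla)$ is trivial;
\item[{\rm (ii)}] $\frg\cong\frh_3$ and $\Hol(\nabla)\cong{\rm U}(1)$;
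\item[{\rm (iii)}] $\frg\cong\frh_5$ and $\Hol(\nabla)={\rm SU}(2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{formula-abelian}
g(\nabla_XY,Z)=-g(X,[Y,Z])\qquad\text{for all } X,Y,Z\in\gc .
\end{equation}
Indeed, $[V,V]=0$, so both sides vanish when $Y$ and $Z$ are both in $V$ or both in $\bar V$. For
$X,Y\in V$ and $Z\in\bar V$ this is \eqref{formula}, and the other cases follow by skew-symmetry in
$Y,Z$ and by conjugation.

By \eqref{formula-abelian}, the kernel of $X\mapsto\nabla_X$ on $\frg$ is $[\frg,\frg]^\perp$.
Hence the operators $\nabla_X$ form a vector space of dimension $r=\dim[\frg,\frg]$, and all of
them are obtained with $X\in[\frg,\frg]$. Lemma~\ref{hol-lemma} gives
$\Hol(\nabla)=\Hol^0(\nabla)=K$.

The center of $\frg$ is non-zero, and it is $J$-invariant because $[JX,Y]=-[X,JY]$. Choose a
$J$-invariant central 2-plane $\frz$ and put $\frw=\frz^\perp$. By \eqref{formula-abelian} each
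$\nabla_X$ vanishes on $\frz$, so $\frk\subset\su(\frw)=\su(2)$ by Lemma~\ref{trace-lemma}. Recall
that $\su(2)$ acts on $\frw\cong\mathbb H$ as multiplication by imaginary quaternions. In
particular its non-zero elements are invertible on $\frw$.

The nilpotent algebra $\frg/\frz$ has non-zero center, so there is $0\neq Y\in\frw$ with
$[Y,\frg]\subset\frz$. For every $X\in\frw$, \eqref{formula-abelian} gives $\nabla_XY=0$, and thus
$\nabla_X=0$. Therefore $\frw\perp[\frg,\frg]$, that is, $[\frg,\frg]\subset\frz$ and $r\leq2$.
Since two independent elements generate $\su(2)$, the group $K$ is trivial, a circle or SU(2)
according as $r=0$, $1$ or $2$.

It remains to identify $\frg$ when $r>0$. If $r=2$, there is a basis $\{\xi,\eta\}$ of $\frz$ such
that $A=\nabla_\xi$ and $B=\nabla_\eta$ are orthogonal unit imaginary quaternions, so that
$A^2=B^2=-{\rm Id}$ and $AB=-BA$ on $\frw$. A unit vector $e_1\in\frw$ gives an orthonormal basis
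$$
e_1,\qquad e_2=ABe_1,\qquad e_3=Ae_1,\qquad e_4=Be_1
$$
of $\frw$. The forms $e^j=g(e_j,\cdot)$, $1\le j\le 4$, are closed, and $e^5=g(\xi,\cdot)$,
$e^6=g(\eta,\cdot)$ complete them to a basis of $\frg^*$. By \eqref{formula-abelian},
$$
de^5=g(A\,\cdot\,,\cdot)=e^{13}+e^{42},\qquad de^6=g(B\,\cdot\,,\cdot)=e^{14}+e^{23},
$$
so $\frg\cong\frh_5$. If $r=1$, we choose instead $\{\xi,\eta\}$ with $A=0$ and $B^2=-{\rm Id}$ on
$\frw$, and an orthonormal basis of $\frw$ with $e_2=Be_1$ and $e_4=Be_3$. Then $de^5=0$ and
$de^6=e^{12}+e^{34}$, so $\frg\cong\frh_3$. The three Lie algebras in the statement are
distinguished by $r$.
\end{proof}

Propositions~\ref{non-abelian} and~\ref{abelian} together give the theorem of Ugarte and
Villacampa.

\begin{thrm}[{\cite[Theorem~4.7]{UV}}]\label{main}
Let $M$ be a $6$-dimensional nilmanifold with Lie algebra $\frg$, and let $\nabla$ be the Bismut
connection of an invariant balanced Hermitian structure $(J,F)$ on $M$. The holonomy group of
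$\nabla$ is {\rm SU(3)} if and only if $J$ is not abelian. For abelian $J$ it is a subgroup of
{\rm SU(2)}, and it is all of {\rm SU(2)} if and only if $\frg$ is isomorphic to the Lie algebra
$\frh_5$ of the Iwasawa manifold. In all cases the full and the restricted holonomy groups
coincide.
\end{thrm}

\begin{rmrk}
The nilpotency of $\frg$ cannot be weakened to solvability. On 6-dimensional compact
solvmanifolds, a balanced structure with abelian $J$ can have holonomy SU(3)
\cite[Example~4.9]{UV}, and the holonomy can depend on the balanced metric
\cite[Proposition~6.1]{OUV}.
\end{rmrk}

\end{document}
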